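\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{num}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\hhu}{\overline{\Hur}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\oA}{\overline{\mathcal A}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
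\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fR}{\mathfrak R}
\newcommand{\pp}{\mathbf p}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[The monodromy of the uniformization of $\cA_6$]
{The monodromy of the uniformization of the moduli space of principally polarized abelian 6-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

A description of principally polarized abelian varieties (ppavs) by curves raises two questions: whether it reaches the general ppav, and how the different curves giving the same ppav are related. In dimension $5$ both have classical answers. The Prym map $P\colon\cR_6\to\cA_5$ is dominant, of degree $27$ by Donagi and Smith \cite{DS}. Donagi \cite[Theorem 4.2]{Don} showed that the tetragonal construction turns its general fibre into the configuration of lines on a cubic surface, and that its monodromy group is $W(E_6)\subset S_{27}$.

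In dimension $6$ the place of $\cR_6$ is taken by the Hurwitz space $\Hur$ of degree $27$ covers $\pi\colon C\to\bP^1$ with monodromy group $W(E_6)$ and $24$ branch points, each having a reflection as local monodromy. Kanev \cite{Kan89} used the incidence of the $27$ lines to define an endomorphism $D$ of $JC$ and a $6$-dimensional ppav $PT(C,D)=\mathrm{Im}(D-1)$ of exponent $6$. Alexeev, Donagi, Farkas, Izadi and Ortega \cite[Theorem 0.1]{ADFIO1} answered the first question by proving that the \emph{Prym-Tyurin map}
$$PT\colon\Hur\to\cA_6$$
is generically finite. They later gave a second proof and found divisors containing the ramification locus \cite{ADFIO2}. Engel, de Gaay Fortman and Schreieder \cite{EGS} showed that the exponent $6$ cannot be lowered.

Here we answer the second question, by determining the monodromy group of $PT$. Let $d$ be the degree of $PT$ as a map of coarse moduli spaces. As a morphism of stacks, its fibre over a general ppav $A$ consists of $2d$ pairs, each formed by a cover and an isomorphism $PT(C,D)\cong A$. The monodromy commutes with $-1_A$, so it acts by signed permutations of $d$ letters. Recall that the signed permutations with an even number of sign changes form the Weyl group $W(D_d)$.

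\begin{theorem}\label{main}
The monodromy group of the morphism of stacks $PT\colon\Hur\to\cA_6$ is $W(D_d)$. In particular $d$ is even, and the $d$ covers having a given general ppav as Prym-Tyurin-Kanev variety are permuted by the full symmetric group $S_d$.
\end{theorem}

The value of $d$ is neither used nor computed in this paper. The theorem shows that, unlike the Prym map, $PT$ imposes no incidence structure on its general fibre.

\begin{corollary}\label{cor}
\begin{enumerate}
\item There is no field strictly between $\bC(\cA_6)$ and $\bC(\Hur)$.
\item The coarse fibre product $\Hur\times_{\cA_6}\Hur$ has exactly one component besides the diagonal which dominates $\cA_6$. Thus the tetragonal construction has no analogue for $E_6$-covers.
\item The monodromy representation $\pi_1(\Hur)\to \mathrm{Sp}_{12}(\bZ)$ is surjective.
\end{enumerate}
\end{corollary}

The proof rests on two geometric results. Let $\oA_6$ be the perfect cone compactification. A general point of its boundary is a ppav $A\in\cA_5$ together with an extension class $\pm a\in A$.

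\begin{theorem}\label{branch}
The branch divisor of $PT$ has a component $\fB$ over whose general point exactly two of the $d$ sheets come together. A branch of $\fB$ is tangent to $\partial\oA_6$ along an irreducible divisor $\cD\subset\partial\oA_6$. On a general $A\in\cA_5$ the divisor $\cD$ has $27$ components of class $156\,\theta$, one for each realization of $A$ as a Prym variety.
\end{theorem}

\begin{theorem}\label{product}
Let $\hhu$ be the compactification of $\Hur$ by admissible covers. The fibre of $\hhu\to\cA_6^{\rm Sat}$ over any product of an elliptic curve and a ppav of dimension $5$ is connected.
\end{theorem}

The usual way of showing that a monodromy group is symmetric, as in Harris \cite{Har}, is to find a transposition and to prove double transitivity. Theorem \ref{branch} supplies the transposition. In place of double transitivity, we consider the intermediate cover $Z\to\oA_6$ obtained by identifying sheets exchanged by conjugates of this transposition. By Theorem \ref{product}, $Z$ has a single point over a product, so it is enough to see that $Z$ is \'etale there. A purity argument going back to Gaffney and Lazarsfeld \cite{GL} reduces this to a check in codimension one on any subvariety through that point. We use a fourfold in a toric boundary stratum, where the check is a question on pencils of binary quintics which can be settled by hand.

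Section \ref{sec:deg} collects what we need about degenerations. Section \ref{sec:pencils} treats the pencils of quintics, and Section \ref{sec:toric} applies this to the differential of $PT$. Theorems \ref{branch}, \ref{product} and \ref{main} are proved in Sections \ref{sec:branch}, \ref{sec:product} and \ref{sec:mon} respectively. We work over $\bC$.

\section{Degenerations of $E_6$-covers}\label{sec:deg}

\begin{num}\label{basics}
Let $\Lambda$ be the positive definite $E_6$ lattice and $V:=\Lambda\otimes\bQ$. A root sublattice of $\Lambda$ is either \emph{of type $A$}, meaning a sum of lattices $A_n$, or else it is $D_4$, $D_5$ or $E_6$ and is primitive, see \cite[Section 7]{ADFIO1}.

By \cite[Section 5]{ADFIO1}, an admissible cover $C\to R$ has a semiabelian Prym-Tyurin-Kanev variety, and taking its abelian part gives a morphism $\hhu\to\cA_6^{\rm Sat}$. Up to isogeny, the abelian part is a product of contributions from the components $R_i$ of $R$. The contribution of $R_i$ has rational cohomology $H^1(R_i,j_*V)$, where $V$ is viewed as a local system outside the nodes and branch points. A non-trivial irreducible summand $U\subset V$ with local monodromies $u_p$ contributes a factor of dimension
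\begin{equation}\label{dimension}
\tfrac12\sum_p\codim U^{u_p}-\dim U .
\end{equation}
We say that $R_i$, or $U$, \emph{carries} the simple factors of its contribution. Two remarks will be used repeatedly.
\begin{enumerate}
\item[(a)] Data determined up to countably many choices by $m$ points of $\bP^1$ have at most $m-3$ moduli.
\item[(b)] The reflection representation of a product of symmetric groups contributes a product of Jacobians. A very general $A\in\cA_5$ is not isogenous to such a product.
\end{enumerate}
\end{num}

\begin{num}
Describe a smooth cover by arcs from a base point to the branch points $b_i$, and by roots $r_1,\dots,r_{24}$ whose reflections satisfy $s_{24}\cdots s_1=1$. Put
$$K:=\Bigl\{x\in\bZ^{24}:\sum x_ir_i=0\Bigr\},\qquad
\partial\lambda:=\bigl((r_i,s_{i-1}\cdots s_1\lambda)\bigr)_i\quad\text{for }\lambda\in V.$$
Then $\partial\Lambda^\vee\subset K$. We write $\Xi$ for the principal polarization of $PT(C,D)$.
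\end{num}

\begin{lemma}\label{lattice}
One has $H_1(PT(C,D),\bZ)=K/(K\cap\partial V)$. Suppose that $r_i=r_{i+1}$, and let $\delta$ be the difference of the corresponding basis vectors. Then $\Xi(x,\delta)=\pm(x_i+x_{i+1})$, and the monodromy around $(b_i-b_{i+1})^2=0$ is the transvection in $\delta$.
\end{lemma}

\begin{proof}
The preimage of the $i$-th arc contains six paths, joining the lines of the double-six of $r_i$. Let $\Gamma_i$ be their sum. As in \cite[Section 4]{ADFIO1}, $1-D$ sends each of the six paths to $\Gamma_i$, and $\sum x_i\Gamma_i$ is a cycle exactly when $x\in K$. The lattice $H_1(PT)$ is both the $(-5)$-eigenlattice and the image of the norm endomorphism $1-D$, so it is the image of $K$. The relations come from the $27$ cells over the complement of the arcs, and span $\partial V$ over $\bQ$. The class $\delta$ is the sum of six vanishing cycles, each meeting $\sum x_i\Gamma_i$ with multiplicity $\pm(x_i+x_{i+1})$. The intersection form restricts to $6\Xi$, and the Picard-Lefschetz formula gives the rest.
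\end{proof}

Two colliding branch points with the same root will be called a \emph{pair}. We regard the vanishing cycle $\delta$ of a pair as a linear form on $H_1(PT)$. Given $k$ pairs with roots $r_1,\dots,r_k$, let $L$ be the lattice generated by the other roots. By Lemma \ref{lattice}, the $k$ vanishing cycles map $H_1(PT)$ onto
\begin{equation}\label{values}
\Bigl\{x\in\bZ^k:\sum x_jr_j\in L\Bigr\}.
\end{equation}

\begin{num}\label{mild}
It is convenient to let branch points collide on a fixed $\bP^1$. Such a cover has a deformation space, namely the normalization of a neighborhood of its branch divisor in $\Sym^{24}\bP^1$ in the space of nearby smooth covers, sliced transversally to $\PGL_2$. We call the cover \emph{mild} if each collision is of one of the following kinds.
\begin{enumerate}
\item Two points $b,b'$. Local coordinates are $b+b'$ and one of $\ve=(b-b')^2$, $b-b'$, $(b-b')^{2/3}$, according as the reflections are equal, distinct and commuting, or non-commuting.
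\item A pair together with a single point, or with a second pair, whose root is orthogonal to it. The deformation space is the product of the two factors.
\item Three points whose roots generate $A_2$. The nearby triple covers have a unique normal form $t=a-z^2+\ve/(z-s)$, and $(a,s,\ve)$ are local coordinates.
\end{enumerate}
So a mild cover has a smooth deformation space, which we call its \emph{chart}. The covers having a pair form a normal crossings divisor $\prod\ve_k=0$ in it. No cycle of $K$ is supported on linearly independent roots, hence the other collisions have trivial monodromy on $H_1(PT)$.

Suppose that the non-zero vanishing cycles $x_j$ are primitive and that their squares generate a basic cone of the perfect cone fan. Then $PT$ extends to a holomorphic map from the chart to $\oA_6$. By Lemma \ref{lattice}, the boundary coordinate $q_j$ belonging to $x_j^2$ pulls back to
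\begin{equation}\label{qeps}
q_j=\text{unit}\cdot\prod\ve_k,
\end{equation}
the product being taken over the pairs with vanishing cycle $\pm x_j$.
\end{num}

\begin{num}\label{N}
We recall the description of $W(D_5)$-covers from \cite[Section 8]{ADFIO1}, here for $20$ branch points. The curve of degree $27$ splits as $F_0\cup F_1\cup F_2$, with degrees $1,10,16$. The curve $F_1=\wt Y$ is an \'etale double cover of a genus $6$ curve $Y$, with involution $\iota$, and $Y$ carries a pencil $L$ of degree $5$. The lifts to $\wt Y$ of the divisors of $|L|$ form two curves exchanged by $\iota$. Sending $y\in F_2$ to the five points of $F_1$ incident to it identifies $F_2$ with one of them. In this way $W(D_5)$-covers correspond to triples $(Y,\eta,L)$.

Let $\cN$ be the locus of mild covers with two pairs, such that the other $20$ roots generate $D_5$ and neither pair has its root in $D_5$. The $16$ reflections outside $W(D_5)$ correspond to the sheets of $F_2$. Thus a point of $\cN$ is a triple $(Y,\eta,L)$ with two points $y_1,y_2\in F_2$, and $\cN$ is irreducible of dimension $19$. By \eqref{values} the two pairs have the same primitive vanishing cycle, up to sign. Hence the toric rank is $1$ and $q=\text{unit}\cdot\ve'\ve''$.
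\end{num}

\begin{lemma}\label{extension}
At such a point of $\cN$ the abelian part is $P(Y,\eta)$. The extension class is $\pm(\wt D_1-\wt D_2)$, where $\wt D_k$ is the lift corresponding to $y_k$.
\end{lemma}

\begin{proof}
For $v\in D_5$, the sum of $(v,\ell)^2$ over the $10$ lines in a fibre of $F_1$ is $2(v,v)$, while over all $27$ lines it is $6(v,v)$. So the projection of the abelian part to $JF_1$ pulls back the theta divisor to $2\Xi$, and is an isomorphism onto $P(Y,\eta)$. Each pair joins $F_0$ to $F_2$ at $y_k$. The loop of the dual graph through these two nodes maps under $1-D$ to a generator of \eqref{values}. The extension class is therefore $(1-D)(y_1-y_2)$, whose component in $JF_1$ is $\wt D_2-\wt D_1$.
\end{proof}

\begin{num}
We regard $\oA_6$ as a stack and denote by $X\to\oA_6$ its normalization in $\Hur$. This is a finite cover of degree $2d$, through which the charts above factor. The next lemma is the local argument in the theorem of Gaffney and Lazarsfeld \cite{GL}.
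\end{num}

\begin{lemma}\label{purity}
Let $f\colon Z\to M$ be a finite cover, with $Z$ normal and $M$ smooth, and let $Z^{\rm ram}\subset Z$ be the locus where $f$ is not \'etale. Let $T$ be normal and connected, and let $h\colon T\to Z$ satisfy $h(T)\not\subset Z^{\rm ram}$. Then $h^{-1}(Z^{\rm ram})$ is empty or of pure codimension one.
\end{lemma}

\begin{proof}
Let $h(t)\in Z^{\rm ram}$. In the irreducible germ of $Z\times T$ at $(h(t),t)$, the subspace $Z\times_MT$ is defined by $\dim Z$ equations. By Grothendieck's theorem \cite[XIII, 2.1]{SGA2} it is connected in dimension $\dim T-1$. The graph of $h$ is one of its components. There are others, since the local degree of $f$ is at least $2$ at $h(t)$ and is $1$ at a general point of $h(T)$. They meet the graph in dimension $\dim T-1$, and such points lie over $Z^{\rm ram}$.
\end{proof}

\section{Pencils of binary quintics}\label{sec:pencils}

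\begin{num}
For $\pp=(p_1,p_1',\dots,p_6,p_6')\in\cM_{0,12}$ put $g_j:=(z-p_j)(z-p_j')$, $g:=\prod g_j$ and $\omega_j:=g_j'/g_j$. Let $\cQ$ be the $9$-dimensional space of forms $Q=\sum_{i<j}Q_{ij}X_iX_j$ which depend only on the differences of $X_1,\dots,X_6$. It is the cotangent space of the torus $\bT$ of arrays $(m_{ij})_{i<j}$ modulo $m_{ij}\mapsto\lambda_i\lambda_jm_{ij}$. The resultants define a map
$$\rho\colon\cM_{0,12}\to\bT,\qquad \rho(\pp)=\bigl(\Res(g_i,g_j)\bigr),\qquad
\rho^*Q=\sum_{g(p)=0}\res_pQ(\omega)\,dp .$$
Thus $\rho$ is \'etale at $\pp$ exactly when $Q\mapsto g\,Q(\omega)$ is an isomorphism from $\cQ$ to the polynomials of degree at most $8$. Let $M\subset\cM_{0,12}$ be the open set where this holds. Lemma \ref{example} will show that it is not empty.
\end{num}

\begin{num}\label{surface}
Let $\cS\subset M\times\Gr(2,6)$ consist of the $b=(\pp,\langle F,G\rangle)$ such that each $g_j$ divides exactly one member $G-t_jF$ of the pencil of binary quintics. For degree reasons, no three of the $t_j\in\bP^1$ coincide. The points of $M\times\Gr(2,6)$ at which each $g_j$ divides a member, and one of them divides all members, form a family of dimension $8$. Hence the fibre $S_\pp$ over a general $\pp$ is a projective surface, cut out by six hyperplanes.

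For a fixed pencil, the quadrics dividing a member form a plane quartic. The complete intersection $\cS$ is smooth wherever at most one $g_j$ is a singular point of this quartic, because each of the six equations has non-zero derivative along $\Gr(2,6)$. The quartic is reduced for pencils outside codimension $2$, so $\cS$ is normal.

The pencils with a base point form divisors $\cF_p$, where the base point is a root $p$ of $g$, and one further irreducible divisor $\cK$. The latter consists of pencils of quartics with a free base point added. Since $\deg\Gr(2,5)=5$, it cuts a general $S_\pp$ in five conics, on each of which the $t_j$ are constant. We also put $T_{ij}:=\{t_i=t_j\}$.
\end{num}

\begin{num}
For $b\in\cS$ define $Q\in\cQ$ and numbers $\nu_j$ by
$$g\,Q(\omega)=G'F-GF',\qquad \nu_j:=\sum_{g_j(p)=0}\frac{F(p)^2}{g'(p)} .$$
Differentiating $G(p)=t_jF(p)$ gives $F\,\delta G-G\,\delta F+(G'F-GF')\,\delta p=F^2\delta t_j$ at each root $p$ of $g_j$. Divide by $g'(p)$ and add over the $12$ roots. The first two terms drop out by the residue theorem, and we obtain
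\begin{equation}\label{conormal}
\sum_{i<j}Q_{ij}\,d\log\Res(g_i,g_j)=\sum_j\nu_j\,dt_j\qquad\text{on }\cS .
\end{equation}
The function which will govern the differential of $PT$ is
\begin{equation}\label{defc}
c_b(y):=\sum_{i<j}\frac{Q_{ij}}{(y-t_i)(y-t_j)}-\sum_j\frac{\nu_j}{y-t_j}.
\end{equation}
The quadratic differential $c_b(y)\,dy^2$ is $Q(d\log(y-t_j))$ minus the trace of $Q(\omega)\,dz^2$ under $y=G/F$. So it does not depend on the basis $F,G$, up to a non-zero scalar. Formula \eqref{defc} remains valid when some $t_j=\infty$.
\end{num}

\begin{lemma}\label{onK}
One has $c_b\equiv0$ for $b\in\cK$.
\end{lemma}

\begin{proof}
Consider the map $\psi=\bigl(\Res(g_i,g_j)/(t_i-t_j)\bigr)$ to $\bT$. By \eqref{conormal}, $\psi^*Q=-\sum_j\res_{t_j}(c_b)\,dt_j$. The $t_j$ vary freely on $\cK$, so it suffices to show that $Q$ is conormal to $\psi(\cK)$ at a general point.

For a general pencil of quartics, the quadratic factors of the members form a curve $E$ of genus $1$, with an involution $\tau$ exchanging complementary factors. On $E\times E$, the function $\Res/(t-t')$ has a zero along the diagonal, a pole along the graph of $\tau$, and otherwise only horizontal and vertical zeros and poles. Therefore $\psi$ depends only on $(E,\tau,g_1,\dots,g_6)$, and $\dim\psi(\cK)\le6$. The conormal space thus has dimension at least $3$.

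On the other hand, $\rho$ is generically finite on the $9$-dimensional space of pairs formed by $\pp$ and a pencil of quartics. The deformations fixing the $t_j$ therefore span a $6$-dimensional tangent space in $\bT$, under $\rho$ and under $\psi$ alike. Its annihilator contains the conormal space, hence equals it, and it contains $Q$ by \eqref{conormal}.
\end{proof}

\begin{lemma}\label{example}
Let $\pp_0$ be given by $g_{1,2}=z^2-e^{\pm\pi i/3}$, $g_{3,4}=z^2\mp z+1$, $g_{5,6}=z^2\mp z-1$. Then $\pp_0\in M$, and the fibre of $T_{12}$ over $\pp_0$ is the union of a conic $K_0\subset\cK$ and two lines. The variety $\cS$ is smooth along $K_0$. No prime divisor of $\cS$ other than $\cK$ on which $c_b\equiv0$ meets either line.
\end{lemma}

\begin{proof}
For $k=1,2,3$ put $P_k:=g_{2k-1}g_{2k}$, $\sigma_k:=\omega_{2k-1}+\omega_{2k}$ and $\delta_k:=\omega_{2k-1}-\omega_{2k}$. Then $P_k=z^4-\lambda_kz^2+1$ with $(\lambda_k)=(1,-1,3)$. With $(J_k):=(\sqrt{-3}\,z,\ z^2-1,\ z^2+1)$ we have
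$$\delta_k=\frac{2J_k}{P_k},\qquad \sigma_k-\sigma_l=\frac{2(\lambda_k-\lambda_l)\,z(z^4-1)}{P_kP_l}.$$
For $\{k,l,m\}=\{1,2,3\}$ consider the elements $\delta_k(\sigma_l-\sigma_m)$, $\delta_l\delta_m$ and $E_k:=(\sigma_l-\sigma_m)^2-\delta_l^2-\delta_m^2$ of $\cQ$. After multiplication by $g$, the first two become non-zero multiples of $J_lJ_mJ_k^2$ and $J_lJ_mP_k$. With $u=z^2+z^{-2}$,
$$gE_1=8z^4(u-1)(8-u),\quad gE_2=4z^4(u+1)(3-u),\quad gE_3=4z^4(u-3)(11-u).$$
These nine polynomials are independent, as one sees by separating the characters of the group generated by $z\mapsto-z$ and $z\mapsto1/z$. So $\pp_0\in M$.

A pencil in $T_{12}$ contains some $F=(z-z_0)P_1$. The conditions on $G$ are then
$$G=(z-z_0)z\bigl(\alpha z+\alpha'(z^2+1)\bigr)+P_2\,l=(z-z_0)z\bigl(\beta z+\beta'(z^2-1)\bigr)+P_3\,l',$$
for some constants $\alpha,\alpha',\beta,\beta'$ and linear $l,l'$. The extreme coefficients give $l=l'$. If $z_0\ne0,\infty$, the coefficients of $z$ and $z^4$ give $\alpha'=\beta'=0$, and we obtain the conic $K_0$ of pencils $(z-z_0)\langle P_1,z^2\rangle$. For $z_0=\infty$ we obtain the line
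$$F=P_1,\qquad G=z^2+s\,(z^5-z^3-z),\qquad s\in\bP^1,$$
which meets $K_0$ at $s=0$. For $z_0=0$ we obtain its image under $z\mapsto1/z$. Along $K_0$ the quartic of \ref{surface} is the triangle with vertices $J_k$ together with the line of quadrics vanishing at $z_0$. At most one $g_j$ is singular on it, so $\cS$ is smooth there.

On the first line one finds
$$(t_j)=\bigl(\infty,\infty,-\tfrac12+s,-\tfrac12-s,\tfrac12+s,\tfrac12-s\bigr),\qquad
(\nu_j)=\bigl(0,0,-\tfrac14,\tfrac14,\tfrac14,-\tfrac14\bigr),$$
and $G'F-GF'=-2z(z^4-1)+s\bigl[z^4(9-3u)+(z^4-1)P_2\bigr]$. Hence
$$Q=\frac{\delta_2(\sigma_3-\sigma_1)+\delta_3(\sigma_2-\sigma_1)}8
+s\Bigl[\frac{E_2-E_3}{16}+\frac{\delta_2\delta_3}4-\frac{\delta_1(\sigma_2-\sigma_3)}{8\sqrt{-3}}\Bigr].$$
Put $N:=\bigl((y+\frac12)^2-s^2\bigr)\bigl((y-\frac12)^2-s^2\bigr)$. The two sums in \eqref{defc} are $(\frac32sy+s^3)/N$ and $sy/N$, so that
$$c_b(y)=\frac{s\,(y+2s^2)}{2N}.$$
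At $s=\infty$, in the basis $F,G/s$, this becomes $(y^2-1)^{-2}$. Thus $c_b\not\equiv0$ for $s\ne0$. For fixed general $y$, the function $b\mapsto c_b(y)$ has a simple zero along the line at $s=0$. Its divisor in $\cS$ is therefore smooth at that point, and equals $\cK$ there by Lemma \ref{onK}. The second line follows by symmetry.
\end{proof}

\begin{proposition}\label{nocurve}
For general $\pp$, the only curves in $S_\pp$ on which $c_b\equiv0$ are the five conics.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the sum of the prime divisors of $\cS$, other than $\cK$, on which $c_b\equiv0$. It is invariant under relabeling. On a general $S_\pp$ let $h$ be its Pl\"ucker degree, and put $f:=\Gamma\cdot\cF_p$ and $r:=\Gamma\cdot T_{ij}$. These numbers do not depend on $p,i,j$.

Let $N_j$ be the line bundle whose fibre is the pencil modulo the member divisible by $g_j$. Evaluation at $p_j$ and $p_j'$ gives two sections of $N_j^\vee$ without common zero, with divisors $\cF_{p_j}$ and $\cF_{p_j'}$. The divisor $T_{ij}$ is the zero locus of the map from the $i$-th member to $N_j$. Finally, the resultant of a pencil has degree $5$ in the Pl\"ucker coordinates, and its divisor is $\cK+\sum_p\cF_p$. There are no multiplicities, since the quartics of \ref{surface} are smooth at the $g_j$ for general points of these divisors. Therefore
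\begin{equation}\label{numerics}
r=h-2f,\qquad 5h=12f+\Gamma\cdot\cK .
\end{equation}

Let $\pp$ tend to $\pp_0$ so that one of the five conics tends to $K_0$. The curve $T_{12}\cap S_\pp$ is defined by four linear conditions on $G$ modulo $F$, each depending linearly on $z_0$, and has degree $4$. It therefore specializes to the sum of $K_0$ and the two lines. By Lemma \ref{example}, $\Gamma$ is Cartier near this cycle and misses the lines. So $r=\Gamma\cdot K_0$. As $\cK$ is irreducible, $\Gamma\cdot\cK=5r$ on $S_\pp$, and \eqref{numerics} gives $f=0$.

The bundles $N_j^\vee$ are globally generated. Hence the ratio of the two evaluations is constant on every component of $\Gamma\cap S_\pp$, for every $j$. All pencils of such a component then lie in one linear system, of projective dimension at least $2$, on which each $g_j$ imposes only one condition.

A net of quintics with this property does not exist for general $\pp$. Indeed, nets with $k$ base points depend on at most $9-2k$ parameters. If the net is birational, each $g_j$ either vanishes at a base point or is one of finitely many quadrics, which gives at most $9$ parameters for the $g_j$. Otherwise the net is the double of a $g^1_2$ plus a base point, which gives at most $2+1+6$. Both numbers are less than $12$. So $\Gamma\cap S_\pp$ is empty.
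\end{proof}

\section{The Prym-Tyurin map along a toric stratum}\label{sec:toric}

\begin{num}
Take an orthogonal basis $e_1,\dots,e_5,f_1,f_2,n$ with $e_a^2=f_k^2=1$ and $n^2=-1$. We realize $\Lambda$ as the lattice of integral vectors $\sum u_ae_a+v_1f_1+v_2f_2+mn$ with $\sum u_a=2m$ and $v_1+v_2=m$. The roots with $m=0$ form $A_4\oplus A_1$, and those with $m=1$ are the $e_a+e_b+f_k+n$.

Let $b\in\cS$ and let $y_1\ne y_2$ be points of $\bP^1$ different from the $t_j$. For small $\ve$ we build an $E_6$-cover of the $t$-line. The $e_a$ are the sheets of $t=G(z)/F(z)$, which has $8$ branch points. The $f_k$ are the sheets of
$$t=w+\frac{\ve}{w-y_1},$$
which has $2$ branch points. Let $w_j$ be the preimage of $t_j$ close to $t_j$, and let $w^+,w^-$ be the preimages of $y_2$ close to $y_2$ and $y_1$ respectively. Over $t_j$ we place a pair with root $e_{p_j}+e_{p_j'}+f_{w_j}+n$, and over $y_2$ a pair with root $f_1-f_2$. This accounts for $24$ branch points.

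By \eqref{values}, the seven vanishing cycles map $H_1(PT)$ onto $\{x\in\bZ^7:x_1+\dots+x_6=0\}$. So the toric rank is $6$. The cone $\langle x_1^2,\dots,x_7^2\rangle$ belongs to a hexagon with one further edge attached. It is thus a face of Voronoi's principal cone, hence a basic cone of the fan. Let $O$ be its torus orbit, of dimension $14$. It is the product of a torus isogenous to $\bT$ and of $(\bC^*)^6/\bC^*$. The second factor records the periods pairing $x_7$ with the other cycles. The points whose second coordinate is $1$ lie in the closure of $\cA_1\times\cA_5$.
\end{num}

\begin{lemma}\label{periods}
Up to a constant translation in $\bT$, the image of this cover in $O$ has coordinates
$$m_{ij}=\Res(g_i,g_j)\,\frac{w_i-w_j}{t_i-t_j},\qquad a_j=\frac{w_j-w^+}{w_j-w^-}.$$
\end{lemma}

\begin{proof}
When a curve acquires nodes, the normalized differentials attached to the vanishing cycles tend to differentials of the third kind. Modulo the forms $x_j^2$, their periods tend to the integrals of the limits along the cycles through the nodes \cite[Chapter III]{Fay}. On the $(-5)$-eigenspace these are differentials and chains with coefficients in $V$. The rule is additive under orthogonal sums of local systems, and $V$ is an orthogonal summand of $\bQ^5\oplus\bQ^2\oplus\bQ n$. These three systems are the direct images of $\bQ$ from the $z$-line, the $w$-line and the $t$-line. On these lines the differential with residues $x$ is
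$$\sum_{j\le6} x_j\,d\log g_j,\qquad \sum_{j\le6} x_j\,d\log(w-w_j)+x_7\,d\log\frac{w-w^+}{w-w^-},\qquad \sum_{j\le6} x_j\,d\log(t-t_j).$$
Integration gives the stated factors. The last one appears in the denominator because $n^2=-1$.
\end{proof}

\begin{lemma}\label{etale}
Let $b$ be a smooth point of $\cS$ which is base point free, or a general point of some $\cF_p$. If $c_b(y_1)\ne0$, then the map $(b,y_1,y_2,\ve)\mapsto(m,a)$ is \'etale at $\ve=0$.
\end{lemma}

\begin{proof}
Take a tangent vector in the kernel. Since $\delta a=0$, we may change the basis of the pencil to first order so that $\delta w_j=\delta w^\pm=0$. Then $\delta t_j=\delta\ve/(t_j-y_1)$, and
$$\delta\log m_{ij}=\delta\log\Res(g_i,g_j)+\frac{\delta\ve}{(t_i-y_1)(t_j-y_1)} .$$
Pairing with $Q$ and using \eqref{conormal} gives $c_b(y_1)\,\delta\ve=0$. So $\delta\ve$, $\delta t_j$ and $\delta y_k$ vanish, and $\delta\pp=0$ because $\rho$ is \'etale. Now $F\,\delta G-G\,\delta F$ has degree at most $10$ and vanishes at $12$ points, so it is zero. This leaves only the motion of a base point. For $b\in\cF_{p_j}$ such a motion is excluded, since $p_j$ is a simple root of $G-t_jF$ and stays fixed.
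\end{proof}

Let $\cP_\pp$ be the fourfold of triples $(b,y_1,y_2)$ as above with $b\in S_\pp$, regarded as covers with $\ve=0$. These covers have pairs over both $y_1$ and $y_2$, and their other roots generate $D_5$. So $\cP_\pp$ lies in the closure of $\cN$.

\begin{proposition}\label{critical}
\begin{enumerate}
\item At a general point of $\cN$, both divisors $\ve'=0$ and $\ve''=0$ are \'etale over $\partial\oA_6$. The critical locus of $PT$ is smooth there and contains $\cN$. We denote by $\fR$ its component containing $\cN$.
\item Let $\pp$ be general, and let $x$ be a general point of a prime divisor of $\cP_\pp$ which does not lie over $\cK$. Then $x$ is mild, and near $x$ the critical locus of $PT$ in the chart equals $\fR$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with the points $x$ in (2). As $\pp$ is general, $x$ avoids any given locus of codimension $2$ in the total space of the $\cP_\pp$. In particular $b$ is a smooth point of $\cS$. A base point free $b$ is determined up to finitely many choices by the $t_j$ and the $8$ critical values of $G/F$. In that case there is at most one coincidence among these points and $y_1,y_2$. Two critical values can meet only with distinct reflections. A critical value meeting a pair gives roots of rank $2$. If $t_i=t_j$, then the two roots are orthogonal, since $g_i$ and $g_j$ are coprime. Hence $x$ is mild and has no further pair.

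If $b$ is general in $\cF_{p_j}$, then the sheet containing $p_j$, say $e_5$, splits off, and two critical values form a new pair with root $e_5-e_a$. Again $x$ is mild. By \eqref{values} the new pair has vanishing cycle $\pm x_j$. Let $\zeta$ be its coordinate in the chart, and put $\zeta:=1$ in the base point free case.

By Proposition \ref{nocurve}, $c_b\not\equiv0$ at $x$. The condition $c_b(y_1)=c_b(y_2)=0$ then has codimension $2$, so by symmetry we may assume $c_b(y_1)\ne0$. Let $\ve_1,\dots,\ve_6,\ve',\ve''$ be the coordinates of the pairs over $t_1,\dots,t_6,y_1,y_2$. The family of Lemma \ref{etale} maps to the $14$-dimensional submanifold
$$\Sigma:=\{\ve_1=\dots=\ve_6=\ve''=0\}$$
of the chart, so $\Sigma\to O$ is \'etale. By \eqref{qeps}, up to units, $q_7=\ve'\ve''$ and $q_i=\ve_i$, except that $q_j=\zeta\ve_j$ when $b\in\cF_{p_j}$. It follows that the Jacobian determinant $J$ of $PT$ satisfies
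\begin{equation}\label{jac}
J|_\Sigma=\text{unit}\cdot\zeta\,\ve' .
\end{equation}

The same computation applies at a general point of $\cP_\pp$, with either of $y_1,y_2$ in the first role. This proves (1), since the properties in question are open and $dq=0$ on $\cN$.

We return to (2). The branch $\{\ve'=\ve''=0\}$ of the closure of $\cN$ passes through $x$, so $x\in\fR$. If $b$ is base point free, \eqref{jac} shows that the critical locus is smooth at $x$, and it must be $\fR$. If $b\in\cF_{p_j}$, it has multiplicity at most $2$. Now $\{\zeta=\ve_j=0\}$ is a second branch of the closure of $\cN$, since the roots not involving $e_5$ generate $D_5$. The tangent spaces of the two branches span that of the chart. Thus $\fR$ is singular at $x$, and there is no room for another component.
\end{proof}

Note that \eqref{jac} also proves the generic finiteness of $PT$ without a computer.

\section{The branch divisor of the Prym-Tyurin map}\label{sec:branch}

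Let $[Y,\eta]\in\cR_6$ be general, with Prym variety $(P,\xi)$. Let $\cN_Y$ be the closure of the variety of triples $(L,\wt D_1,\wt D_2)$, where $L\in W^1_5(Y)$, the $\wt D_k$ lift distinct divisors of $|L|$, and $\wt D_1-\wt D_2\in P$. We identify $(\wt D_1,\wt D_2)$ with $(\iota\wt D_2,\iota\wt D_1)$. This is an irreducible fourfold. Let $\cD_Y\subset P$ be its image under the difference map, and $k$ the degree of that map. By Lemma \ref{extension}, the part of $\cN\to\partial\oA_6$ belonging to $[Y,\eta]$ is the quotient of $\cN_Y\to P$ by $\pm1$.

\begin{lemma}\label{upper}
The class of the divisor $k\,\cD_Y$ is at most $156\,\xi$.
\end{lemma}

\begin{proof}
The variety $W:=W^1_5(Y)$ is a smooth surface. Let $\cV$ and $\cV_2$ be the bundles on $W$ with fibres $H^0(L)$ and $H^0(L^2)$, for a Poincar\'e bundle normalized at a point of $Y$. Put $h:=c_1(\cV^\vee)$ and $\mathcal E:=\cV_2/\Sym^2\cV$, a bundle of rank $2$. The threefold $\bP(\cV)\subset Y^{(5)}$ has class $\theta^2/2-x\theta$, and $x^{5-i}\theta^i=6!/(6-i)!$, see \cite[Chapters VII, VIII]{ACGH}. So on $W$ we have
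$$\theta^2=60,\qquad h\theta=30,\qquad h^2-c_2(\cV)=9 .$$
The number $c_2(\cV)$ counts pencils with a given base point, so it is $5$, and $h^2=14$. From $\mathrm{ch}(\cV_2)=5-4\theta$ we get $c_1(\mathcal E)=3h-4\theta$, $\mathrm{ch}_2(\mathcal E)=-15$ and $c_2(\mathcal E)=198$.

Form the fibre product of $W\times P$ and $\wt Y^{(10)}$ over $\Pic^{10}(\wt Y)$. Its points are triples $(L,a,s)$, with $s$ a non-zero section of $a\otimes L|_{\wt Y}$ up to scale. It has a virtual class of dimension $6$, on which $x^i$ pushes forward to $(2\theta+2\xi)^{i+1}/(i+1)!$. The condition $\Nm(s)\in\Sym^2H^0(L)$ is the vanishing of a section of $\mathcal E(2x)$. Its zero locus is finite over $\bP(\Sym^2\cV)$, so it has the expected dimension $4$. It contains $\cN_Y$, via $\mathrm{div}(s)=\wt D_1+\iota\wt D_2$. Its class $c_2(\mathcal E)+2x\,c_1(\mathcal E)+4x^2$ pushes forward to
$$\bigl(2c_2(\mathcal E)+8\,c_1(\mathcal E)\,\theta+16\,\theta^2\bigr)\xi=(396-1200+960)\,\xi=156\,\xi .\qedhere$$
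\end{proof}

\begin{proposition}\label{birational}
One has $k=1$ and $[\cD_Y]=156\,\xi$. The $27$ divisors $\cD_Y$ on a general $A\in\cA_5$ are distinct. Consequently $\cN$ maps birationally onto a divisor $\cD\subset\partial\oA_6$.
\end{proposition}

\begin{proof}
Let $[Y,\eta]$ specialize, with smooth total space, to the Wirtinger cover of $B/(p\sim q)$, where $(B,p,q)$ is a general $2$-pointed curve of genus $5$. The curve $\wt Y$ becomes two copies of $B$, and restriction to the first copy identifies the limit of $P$ with $JB$, see \cite{Bea}. A lift $\wt D_k$ away from the nodes is given by its part $I_k$ on the first copy. Two lifts differ by an element of $P$ when $\deg I_1\equiv\deg I_2\pmod 2$, and by the identification made in $\cN_Y$ we may take both degrees even. After twisting by components, $\wt D_1-\wt D_2$ tends to
$$I_1-I_2-\tfrac12(\deg I_1-\deg I_2)(p+q)\in JB .$$

Write a pencil of degree $5$ on $B$ as $L=K_B-T$, with $T\in B^{(3)}$. By \cite[VIII.3]{ACGH}, the condition that a given divisor of degree $2$, respectively $3$, lie in a member of $|L|$ has class $\theta-x$, respectively $\theta^2/2-x\theta+x^2$. We need pencils having $p+q$ in a member. For general divisors the intersections below are transverse, by generic smoothness.

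If the degrees of $I_1,I_2$ are $(2,2)$, the limit lies in $B_2-B_2$, where $B_i$ denotes the effective classes of degree $i$. For general $I_1,I_2$ there are $(\theta-x)^3=14$ pencils.

If the degrees are $(4,2)$, write $I_1\sim L-b$ and $I_2\sim L-E$, with $b$ a point and $E$ effective of degree $3$. The limit is $E-b-p-q$. For general $E$ and $b$ there are $(\theta-x)(\theta^2/2-x\theta+x^2)=9$ pencils. The degrees $(2,4)$ give the negatives of these points.

The pencils in question move in a family of the expected dimension, so they deform with the curve. Hence the limit of $k\,\cD_Y$ contains the divisor
\begin{equation}\label{limit}
14\,(B_2-B_2)+9\,(B_3-B_1-p-q)+9\,(B_1-B_3+p+q).
\end{equation}
The difference maps are birational onto these three divisors, since a second representation of a point would force one of a one-dimensional family of $g^1_4$'s to contain the given general divisors. By Poincar\'e's formula their classes are $6\theta,4\theta,4\theta$. So \eqref{limit} has class $156\,\theta$, and by Lemma \ref{upper} it is the whole limit. Its three components are distinct for general $p,q$. Thus $k$ divides both $14$ and $9$.

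The group $W(E_6)$ acts primitively on the $27$ points of a Prym fibre \cite[Theorem 4.2]{Don}. So the divisors $\cD_Y$ are either distinct or all equal. By \cite[Part IV]{DS}, a general arc in $\cA_5$ through $JB$ has $16$ lifts ending at Wirtinger covers, with distinct pairs $p+q$, each of them general. Suppose that two of these, $p+q$ and $p'+q'$, gave the same divisor \eqref{limit}. Then $p+q+p'+q'$ or $p+q-p'-q'$ would lie in a finite set of classes depending only on $B$. The first is impossible because $B$ has no $g^2_4$. The second is impossible because $B_2$, like the theta divisor $B_2+B_2$, is not invariant under a non-zero translation.
\end{proof}

\begin{proposition}\label{inertia}
Let $\fB:=PT(\fR)$. The inertia group of $X\to\oA_6$ along $\fB$ is generated by a reflection of $W(D_d)$, that is, by a permutation $(i,j)(-i,-j)$ with $j\ne\pm i$.
\end{proposition}

\begin{proof}
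Let $u=(A,\pm a)$ be a very general point of $\cD$, and $x_0\in\cN$ its preimage. Choose coordinates at $u$ such that $\cD=\{q=w=0\}$. By Proposition \ref{critical}(1), in the chart at $x_0$ we have
$$q=\text{unit}\cdot\ve'\ve'',\qquad w=c'\ve'+c''\ve''+\cdots,\qquad c'c''\ne0 .$$
So $PT$ is locally a double cover. Its branch divisor is a germ $\fB_u$ of $\fB$, with an equation $\beta=q-\text{unit}\cdot w^2$. The branch divisor of the cover $x_0$ has no automorphisms. Hence the chart gives two distinct open subsets of $X$, exchanged by $-1$. It remains to show that no other sheet of $X$ ramifies along $\fB_u$.

Suppose that one does. Follow it along a general arc in $\fB_u$ ending at $u$, and take the limit in $\hhu$. One component $R_1$ of the target carries $A$. The extension class is the image in $A$ of a divisor supported over the nodes on $R_1$. So $u$ is determined by the special points of $R_1$, up to countably many choices, and by \ref{basics}(a) there are at least $22$ of them. Contracting the other components gives a cover $x$ of $R_1$ with at most two double collisions, or with one triple collision.

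Three independent roots support no cycle, and would give toric rank $0$. Three equal roots support a unimodular lattice of rank $2$, by Lemma \ref{lattice}. They would put $u$ in the closure of $\cA_1\times\cA_5$, where $a=0$. So $x$ is mild, and has one or two pairs with non-zero vanishing cycle.

If there are two, then \eqref{values} shows that the other $20$ roots generate a lattice of rank $5$ which contains neither of the two roots. It is $D_5$ by \ref{basics}(b). So $x\in\cN$, and $x=x_0$ by Proposition \ref{birational}, contrary to our choice of sheet.

If there is one, then the other $22$ roots generate a lattice of rank $6$, which is $\Lambda$ by \ref{basics}(b). The vanishing cycle is then primitive, and $d(PT^*q)\ne0$ at $x$ by \eqref{qeps}. But $d(PT^*\beta)$ vanishes along the ramified sheet, hence at $x$, and $d\beta=dq$ at $u$. This is a contradiction.
\end{proof}

Propositions \ref{birational} and \ref{inertia}, with the equation of $\fB_u$, prove Theorem \ref{branch}.

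\section{The fibre over a product}\label{sec:product}

Throughout this section $(E,A)\in\cA_1\times\cA_5$ is very general and $x\in\hhu$ is a point over $E\times A$. Let $R_1$ be the component of the target which carries $A$, and $U\subset V$ the irreducible summand over $R_1$ which carries $A$.

\begin{lemma}\label{separate}
The component $R_1$ does not carry $E$.
\end{lemma}

\begin{proof}
Suppose that it does. By \ref{basics}(a), at least $19$ points of $R_1$ have non-trivial monodromy, and at least $18$ act non-trivially on $U$. At most five of them are nodes. So some reflection acts non-trivially on $U$. It follows that $U$ is spanned by roots, and that the monodromy permutes the components of its root system transitively.

\smallskip
\noindent\emph{Step 1: the summand $U$ carries $E$.} Otherwise $\dim U$ is $4$ or $5$, by \eqref{dimension}. The root system of $U$ is then $A_4$, $A_5$, $D_5$, $A_2^2$ or $D_4$. The normalizers of $W(A_4)$ and $W(A_5)$ in $W(E_6)$ act on $U$ through $S_5$ and $S_6$, which is excluded by \ref{basics}(b). The normalizer of $W(D_5)$ acts trivially on $U^\perp$, which therefore carries nothing.

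If $\dim U=4$, then by \eqref{dimension} exactly $18$ points act non-trivially on $U$, each as a reflection. This excludes $A_2^2$, since a reflection cannot exchange the two planes. Finally, no root is orthogonal to $D_4$, so in that case the monodromy acts faithfully on $U$. Then only $18$ points have non-trivial monodromy, a contradiction.

\smallskip
\noindent\emph{Step 2: a rational curve in $(E\otimes\Lambda)/W(E_6)$.} The $27$ sheets give $27$ maps $a_\ell$ from the Galois closure $\wt C$ of a smooth cover to $PT(C,D)$. The correspondence $1-D$ kills every relation among the lines in the Picard group of a cubic surface. The combination of the $a_\ell$ belonging to the canonical class is invariant, hence constant, and we translate so that it is zero. We obtain an equivariant map $\wt C\to\mathrm{Hom}(\Lambda^\vee,PT)=PT\otimes\Lambda$. Passing to the limit $x$ and projecting to $E$ gives
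$$\Phi\colon R_1\to(E\otimes\Lambda)/W(E_6).$$
By Step 1, a component of $\wt C$ over $R_1$ maps to a curve generating a translate of the subtorus $E\otimes(U\cap\Lambda)$. So $A$ is an isogeny factor of the Jacobian of a component of the pull-back of $E\otimes\Lambda$ under $\Phi$. For fixed $E$, the map $\Phi$ therefore has at least $15$ moduli.

Embed $E$ as a plane cubic $f(z_1,z_2,z_3)=0$, and let $Q_1,Q_2,Q_3$ span the quadrics modulo the partial derivatives of $f$. By the theorem of Looijenga and M\'erindol \cite{Loo, Mer}, see also \cite{FM}, the quotient $(E\otimes\Lambda)/W(E_6)$ is the space $\bP(1,1,1,2,2,2,3)$ of cubic surfaces
$$f+w(f_1Q_1+f_2Q_2+f_3Q_3)+w^2(f_4z_1+f_5z_2+f_6z_3)+f_7w^3=0,$$
and the $a_\ell$ are the points where the lines meet $E$. The surfaces having a line through a general point of $E$ form a divisor of degree $6$, because six lines pass through a general point of a cubic threefold. The map $C\to E$ has degree $6$, the exponent, and is constant over the other components of the target. Hence $\deg\Phi^*\mathcal O(6)=6$.

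\smallskip
\noindent\emph{Step 3: counting moduli.} Represent $\Phi$ by rational functions $f_i$, of weights $w_i$. The $\bQ$-divisor $H:=-\sum_p\min_i(\mathrm{ord}_pf_i/w_i)\,p$ has degree $1$, and $f_i\in H^0(\lfloor w_iH\rfloor)$. Suppose that $H$ is not integral, and let $n_2,n_3$ be the numbers of its coefficients with denominator $2,3$. Conics in the plane $\bP(2,2,2)$ have $5$ moduli. For any other $\Phi$ the number of moduli is at most
$$3h^0(\lfloor H\rfloor)+3\Bigl(3-\frac{n_3}3\Bigr)+\Bigl(4-\frac{n_2}2\Bigr)+n_2+n_3-4=3h^0(\lfloor H\rfloor)+9+\frac{n_2}2 .$$
Here either $h^0(\lfloor H\rfloor)=1$ and $n_2\le2$, or $h^0(\lfloor H\rfloor)=0$, $f_7\ne0$ and $n_2\le6$. In both cases the number is less than $15$.

So the $f_i$ are binary forms of degrees $w_i$. Such maps form an irreducible family with $15$ moduli, and $\Phi$ must be general in it. The cover of $R_1$ is then the curve of lines in a general pencil of hyperplane sections of a cubic threefold. By \cite[Section 1]{ADFIO1}, it contributes the product of $E$ with the intermediate Jacobian. The latter has only $10$ moduli, a contradiction.
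\end{proof}

\begin{num}\label{delta}
We shall use the following Hurwitz moves: two adjacent equal reflections can be moved past any other entry of a tuple, and can be conjugated by any other entry, without changing the rest.

Let $\Delta\subset\hhu$ be the closure of the locus where three branch points with equal reflections lie on a separate component. Its general point consists of an elliptic curve and an $E_6$-cover with $22$ branch points, one of which is marked. Its image under $PT$ is the product of the two corresponding ppavs.

The divisor $\Delta$ is irreducible. Indeed, by Kanev's irreducibility theorem \cite{Kan06}, the $22$ reflections can be brought to the form of eleven pairs: one for each simple root, and five spare copies of the first. Conjugate a spare pair so that it agrees with the marked reflection, exchange the marked point with one of its members, and conjugate back. This moves the marking to a fixed position.

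Let $\underline X$ be the normalization of $\cA_6^{\rm Sat}$ in $\bC(\Hur)$. It is the Stein factorization of $\hhu\to\cA_6^{\rm Sat}$, and over $\cA_6$ it is the coarse space of $X$.
\end{num}

\begin{lemma}\label{totail}
The image of $x$ in $\underline X$ lies in the image of $\Delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{separate}, a node on $R_1$ separates it from the component carrying $E$. Call the side of $E$ the \emph{tail}, and number the branch points so that those of the tail come last. Let $K'\subset K$ consist of the vectors supported on the tail. Its image spans $H_1(E,\bQ)$. Let $L$ be the lattice generated by the roots off the tail. By \ref{basics}(b) it is not of type $A$, so it is primitive and contains $D_4$.

By a theorem of Lewis and Reiner \cite[Corollary 1.4]{LR}, Hurwitz moves turn any tuple of reflections in a finite real reflection group into a sequence of pairs followed by a shortest factorization. The roots of a shortest factorization are linearly independent. Apply this to the tail. If all the resulting pairs had vanishing cycle zero, then by Lemma \ref{lattice} every vector of $K'$ would be a combination of these cycles, and the image of $K'$ would be zero. So some pair $r_i=r_{i+1}$ has vanishing cycle $\delta\ne0$.

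By \eqref{values} the other $22$ roots have rank $6$. They generate a lattice containing $D_4$, hence all of $\Lambda$, and $\delta$ is primitive. Since $H_1(E,\bZ)$ is unimodular, it contains a class $v\in K$ with $v_i+v_{i+1}=1$. Write $v=v'+\partial\lambda$, with $v'\in K'\otimes\bQ$ and $\lambda\in V$. The coordinates of $\partial\lambda$ off the tail are integers, so by induction $\lambda$ is integral on $L$. As $L$ is primitive, some $\lambda'\in\Lambda^\vee$ agrees with $\lambda$ on $L$. Then $v-\partial\lambda'$ lies in $K'$, and its coordinates $i$ and $i+1$ still add up to $1$.

Thus $r_i$ lies in the lattice generated by the other roots of the tail. Its reflection is therefore conjugate to one of theirs under the group which they generate. By Hurwitz moves inside the tail we reach three adjacent equal reflections.

Now keep the side of $A$ fixed, and let the tail vary in the closure of its connected Hurwitz space. This gives an irreducible family containing $x$, which maps to the closure of the curve $\cA_1\times\{A\}$. Its image in $\underline X$ is an irreducible curve. The family contains a curve in $\Delta$ along which the elliptic factor varies, and this curve must have the same image.
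\end{proof}

\begin{proposition}\label{onepoint}
The cover $X\to\oA_6$ has a single point over $E\times A$.
\end{proposition}

\begin{proof}
We first treat $\underline X$. By Lemma \ref{totail}, we must show that the irreducible image $\underline\Delta\subset\underline X$ of $\Delta$ has degree one over $\cA_1\times\cA_5$.

For $[Y,\eta]$ with Prym variety $A$, let $\Delta_Y\subset\Delta$ be the following family. The elliptic curve is $E$. The $22$-point cover is the $W(D_5)$-cover of some $L\in W^1_5(Y)$ together with a pair $y\in F_2$, and the marked point belongs to this pair. The family $\Delta_Y$ is irreducible and lies over $E\times A$, so it maps to a point of $\underline X$. In this way $\cA_1\times\cR_6$ dominates $\underline\Delta$. The monodromy of the Prym map is primitive, so it suffices to find two points of a Prym fibre with the same image.

Consider instead the covers $(L,y)$ on $Y$ with the marked point among the branch points of $L$. Take an irreducible component of this family which contains a pencil $L_0=g^1_4+p$, marked at one of the two branch points that collide there. It also maps to a point of $\underline X$. At $L_0$ the monodromy is $W(D_4)$, and $F_2$ splits into the double covers $\wt Y'$ and $\wt Y''$ given by the tetragonal construction \cite{Don}.

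Let $y\in\wt Y'$. Smoothing the pair $y$ while keeping the marked pair gives the $W(D_5)$-covers of pencils on curves near $Y'$. So this point lies in the closure of $\Delta_{Y'}$. In the same way, the points $y\in\wt Y''$ lie in the closure of $\Delta_{Y''}$. Hence $Y'$ and $Y''$ have the same image. They are distinct points of the Prym fibre by \cite[Theorem 4.2]{Don}.

So the group $\mathrm{Aut}(E\times A)=\{\pm1\}^2$ acts transitively on the fibre of $X$. It remains to see that it fixes a point. A cover in $\Delta$ has an automorphism given by the involutions of its elliptic tails, and this induces $(-1,1)$. Next, the two curves of lifts in \ref{N} define a double cover of $W^1_5(Y)$. It is connected, since over the curve $g^1_4+Y$ it is $\wt Y$. A loop exchanging the two curves returns to the same cover with $F_1$ reparametrized by $\iota$. It thus gives a loop in $\Delta_Y$ acting by $-1$ on $A$.
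\end{proof}

For a finite cover of normal varieties, the number of preimages cannot increase under specialization. So $\underline X$ has one point over every product, which proves Theorem \ref{product}. Likewise, $X$ has one point over every point in the closure of $\cA_1\times\cA_5$.

\section{The monodromy group}\label{sec:mon}

Let $G$ be the monodromy group of $X\to\oA_6$, and $G_0$ the normal subgroup generated by the reflection of Proposition \ref{inertia}. Let $X\to Z\to\oA_6$ be the normal intermediate cover whose sheets are the orbits of $G_0$. By construction, $Z$ is \'etale over the general point of $\fB$.

\begin{proposition}\label{trivial}
The cover $Z\to\oA_6$ has degree one.
\end{proposition}

\begin{proof}
Fix a general $\pp$, and let $x$ be a point as in Proposition \ref{critical}(2). The preimage of $Z^{\rm ram}$ in the chart at $x$ lies in the critical locus $\fR$ and contains no component of it. By Lemma \ref{purity} it is empty. So $Z$ is \'etale at the image of $x$.

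By Lemma \ref{periods}, the map $\cP_\pp\to O$ has constant first coordinate, and its second coordinate is $a_j=(t_j-y_2)/(t_j-y_1)$. Let $\cT_0\subset(\bC^*)^6/\bC^*$ be the closure of the image. It is a fourfold, by Lemma \ref{etale}, and letting $y_2$ tend to $y_1$ shows that it contains $a=1$. Pull $Z$ back to $O$. Since $\cP_\pp$ is normal, it maps to this pull-back. Let $\cT$ be the closure of its image, a finite cover of $\cT_0$.

The sextuples $(t_j)$ for $b\in S_\pp$ form a compact subset of the stable part of $(\bP^1)^6/\!\!/\PGL_2$. Therefore $\cP_\pp\to\cT_0$ is proper over the points $a$ having no three equal coordinates, and every other point of $\cT_0$ has four equal coordinates. The latter points form a set of dimension at most $2$. It follows that every divisor of $\cT$ is dominated by a divisor of $\cP_\pp$. That divisor does not lie over $\cK$, because the $t_j$ are constant on the five conics and the corresponding images are surfaces.

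By the first paragraph, $Z^{\rm ram}$ contains no divisor of $\cT$. Lemma \ref{purity}, applied to the normalization of $\cT$, shows that it is disjoint from $\cT$. In particular $Z$ is \'etale at a point over $a=1$. This point of $O$ lies in the closure of $\cA_1\times\cA_5$. By Proposition \ref{onepoint} it has no other preimage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{trivial}, $G_0$ is transitive on the $2d$ sheets. A group generated by reflections in roots $\pm e_i\pm e_j$ which is transitive on the vectors $\pm e_i$ is $W(D_d)$. So $G\supset G_0=W(D_d)$.

Consider a divisor of $X$ lying over $\cA_6$. Its very general point gives a simple abelian variety with $20$ moduli. By \ref{basics}(a), it comes from a mild cover with at least $23$ distinct branch points. The branch divisor of this cover has no automorphisms, since those which do form a locus of codimension at least $2$. So $-1$ does not fix this point of $X$. The cycles of an inertia element therefore come in pairs exchanged by $-1$, and such a permutation lies in $W(D_d)$.

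Hence the character $G\to G/W(D_d)\subset\bZ/2$ is unramified over $\cA_6$, and factors through $\pi_1(\cA_6)=\mathrm{Sp}_{12}(\bZ)$. This group is perfect, so $G=W(D_d)$. Finally $G$ contains the action of $-1_A$, which changes all $d$ signs. Thus $d$ is even.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Statements (1) and (2) say that $S_d$ is primitive and doubly transitive. The transitive group $G_0$ is generated by inertia elements, so the pull-back of $X$ to the Siegel upper half space is connected. This is (3).
\end{proof}

\begin{thebibliography}{ADFIO22}

\bibitem[ADFIO20]{ADFIO1} V. Alexeev, R. Donagi, G. Farkas, E. Izadi and A. Ortega, \emph{The uniformization of the moduli space of principally polarized abelian 6-folds}, J. Reine Angew. Math. \textbf{761} (2020), 163--217; arXiv:1507.05710.

\bibitem[ADFIO22]{ADFIO2} V. Alexeev, R. Donagi, G. Farkas, E. Izadi and A. Ortega, \emph{Hodge classes on the moduli space of $W(E_6)$-covers and the geometry of $\cA_6$}, Pure Appl. Math. Q. \textbf{18} (2022); arXiv:2107.09691.

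\bibitem[ACGH85]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Volume I}, Springer, 1985.

\bibitem[Bea77]{Bea} A. Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. \textbf{41} (1977), 149--196.

\bibitem[Don92]{Don} R. Donagi, \emph{The fibers of the Prym map}, Contemp. Math. \textbf{136} (1992), 55--125.

\bibitem[DS81]{DS} R. Donagi and R. Smith, \emph{The structure of the Prym map}, Acta Math. \textbf{146} (1981), 25--102.

\bibitem[EGS25]{EGS} P. Engel, O. de Gaay Fortman and S. Schreieder, \emph{Optimality of the Prym-Tyurin construction for $\cA_6$}, arXiv:2512.04902.

\bibitem[Fay73]{Fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. \textbf{352}, Springer, 1973.

\bibitem[FM02]{FM} R. Friedman and J. Morgan, \emph{Exceptional groups and del Pezzo surfaces}, Contemp. Math. \textbf{312} (2002), 101--116.

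\bibitem[GL80]{GL} T. Gaffney and R. Lazarsfeld, \emph{On the ramification of branched coverings of $\bP^n$}, Invent. Math. \textbf{59} (1980), 53--58.

\bibitem[Gro68]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[Har79]{Har} J. Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. \textbf{46} (1979), 685--724.

\bibitem[Kan89]{Kan89} V. Kanev, \emph{Spectral curves, simple Lie algebras, and Prym-Tjurin varieties}, Proc. Sympos. Pure Math. \textbf{49} (1989), 627--645.

\bibitem[Kan06]{Kan06} V. Kanev, \emph{Hurwitz spaces of Galois coverings of $\bP^1$, whose Galois groups are Weyl groups}, J. Algebra \textbf{305} (2006), 442--456.

\bibitem[LR16]{LR} J. B. Lewis and V. Reiner, \emph{Circuits and Hurwitz action in finite root systems}, New York J. Math. \textbf{22} (2016); arXiv:1603.05969.

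\bibitem[Loo78]{Loo} E. Looijenga, \emph{On the semi-universal deformation of a simple-elliptic hypersurface singularity II}, Topology \textbf{17} (1978), 23--40.

\bibitem[M\'er82]{Mer} J.-Y. M\'erindol, \emph{Les singularit\'es simples elliptiques, leurs d\'eformations, les surfaces de del Pezzo et les transformations quadratiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 17--44.

\end{thebibliography}
\end{document}
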